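\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\CH}{\mathbb{CH}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sa}{\mathsf{a}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{abstract}
We study a shifted inverse mean curvature flow in the complex hyperbolic space $\CH^n$, $n\ge3$. We prove that geodesic balls are the only minimizers of $\int_{\partial\Omega}H-(2n+2)|\Omega|$ among smooth outward minimizing domains, and in particular among smooth convex domains, with given boundary area. This is the complex counterpart of the inequality between the second quermassintegral and the area in real hyperbolic space. No symmetry or star-shapedness is required. For an arbitrary smooth bounded domain, the inequality holds with the positive part of $H$ and the least enclosing area.
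\end{abstract}

\title[A sharp Minkowski inequality in complex hyperbolic space]{A sharp Minkowski inequality for outward minimizing domains in complex hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $\CH^n$ be the complex hyperbolic space of holomorphic sectional curvature $-4$, so that $\mathrm{Ric}=-(2n+2)$. Let $\Omega\subset\CH^n$ be a bounded domain with smooth boundary $\Sigma$. We deform $\Sigma$ by a weak version of the flow
\begin{equation}\label{flow}
\frac{\partial X}{\partial t}=\frac{1}{H-4}\,\nu ,
\end{equation}
where $\nu$ is the outward unit normal and $H$ is the sum of the principal curvatures.

\begin{defn}
The least enclosing area $A^*(\Omega)$ is the infimum of $|\partial U|$ over all smooth bounded open sets $U\supset\Omega$. We call $\Omega$ outward minimizing if $A^*(\Omega)=|\Sigma|$.
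\end{defn}

An outward minimizing domain has $H\geq0$. Convex domains are outward minimizing, since the nearest point projection onto a closed convex set does not increase distances.

The quantity of interest is
\[
\mathcal W(\Omega)=\int_\Sigma H-(2n+2)|\Omega| .
\]
Its first variation is twice the second elementary symmetric function of the principal curvatures, so it plays the role of the second quermassintegral. Define $f:(0,\infty)\to\R$ by $\mathcal W(B_r)=f(|\partial B_r|)$ for the geodesic balls $B_r$. Explicitly,
\begin{align*}
|\partial B_r|&=|\mathbb S^{2n-1}|\sinh^{2n-1}r\cosh r,\\
\mathcal W(B_r)&=|\mathbb S^{2n-1}|\Big((2n-1)\sinh^{2n-2}r+\frac{(n-1)(2n+1)}{n}\sinh^{2n}r\Big).
\end{align*}
Our main result is the following, where $H^+=\max\{H,0\}$.

\begin{thm}\label{main}
Let $n\ge3$ and let $\Omega\subset\CH^n$ be a bounded domain with smooth boundary $\Sigma$. Then
\begin{equation}\label{in-main}
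\int_\Sigma H^+-(2n+2)|\Omega|\ \ge\ f\big(A^*(\Omega)\big).
\end{equation}
Equality holds exactly when $\Omega$ is a geodesic ball.
\end{thm}

\begin{cor}\label{cor}
Let $n\geq3$ and let $\Omega\subset\CH^n$ be a smooth bounded domain which is convex or, more generally, outward minimizing. Then
\[
\int_\Sigma H-(2n+2)|\Omega|\ \ge\ f(|\Sigma|),
\]
with equality exactly for geodesic balls.
\end{cor}

\begin{rem}
Our proof does not cover $\CH^2$, and we leave this case open; see Remark \ref{rem-two}.
\end{rem}

In Euclidean space, the sharp lower bound for the total mean curvature of a convex body in terms of its area goes back to Minkowski. It holds for star-shaped mean convex domains by Guan and Li \cite{GL09}, and for outward minimizing domains by work of Huisken; see \cite{FS,AFM}. In real hyperbolic space, Wang and Xia \cite{WX} proved the quermassintegral inequalities for horoconvex domains. For the pair of quermassintegrals considered here, Brendle, Guan and Li obtained the following result; see also \cite[Theorem 4.2]{GL21}.

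\begin{thmA}[\cite{BGL}]
Among star-shaped domains in $\mathbb H^{m+1}$ with $H>0$ and given boundary area, geodesic balls minimize $\int_{\partial\Omega}H-m|\Omega|$.
\end{thmA}

The real case is now well understood. Wei and Zhang \cite{WZ} treat convex bodies. Harvie \cite{Har} and Gao, Luo, Wei and Zhou \cite{GLWZ} use the weak inverse mean curvature flow to obtain Minkowski inequalities in terms of the minimizing hull. In $\CH^n$, Pipoli \cite{Pip} studied the inverse mean curvature flow of $\mathbb S^1$-invariant star-shaped hypersurfaces, and Kalaj recently solved the isoperimetric problem, which had been known as the Gromov--Ros conjecture.

\begin{thmB}[\cite{Kal}]
If $E\subset\CH^n$ has finite perimeter and $|E|=|B_r|$, then the perimeter of $E$ is at least $|\partial B_r|$. Equality holds only if $E$ is a geodesic ball up to a null set.
\end{thmB}

Corollary \ref{cor} is the next inequality in the Alexandrov--Fenchel chain, and we use Theorem B in its proof. We know of no earlier version of Theorem A in $\CH^n$, even for convex domains.

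The difficulty is that geodesic spheres in $\CH^n$ are not umbilic. The usual estimate $|h|^2\ge H^2/(2n-1)$ for the second fundamental form $h$ is therefore not sharp. A divergence identity of Yano type \cite{Yano} detects the missing term. To use it along a flow, however, one must weight it by a function of $H$, and this produces an uncontrolled gradient of $H$. We work instead with
\begin{equation}\label{functional}
\int_{\Sigma_t}\Big(\mu(t)H+\zeta(t)\,h(J\nu,J\nu)+\eta(t)\frac{(H-\sH)_+^2}{H-4}\Big),
\end{equation}
where $\sH$ is the mean curvature of a comparison sphere. The third term absorbs the gradient of $H$, but $\eta$ has to start from zero. The shift in \eqref{flow} provides the room for $\eta$ to grow. In the meantime the error is stored in the second term, whose coefficient $\zeta$ is afterwards steered back to zero.

Shifted inverse flows in real hyperbolic space were studied by Wang, Wei and Zhou \cite{WWZ}. We treat \eqref{flow} by the elliptic regularization of Huisken and Ilmanen \cite{HI}, which was applied to the total mean curvature in \cite{FS,Har,GLWZ}. No regularity of the limit flow is needed.

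In \S\ref{sec-pre} we collect formulas for geodesic spheres and the evolution equations. In \S\ref{sec-flow} we construct the regularized flow and prove a priori estimates. In \S\ref{sec-weights} we choose the coefficients in \eqref{functional} and prove the key pointwise inequality. Theorem \ref{main} and Corollary \ref{cor} are proved in \S\ref{sec-proof}.

\section{Preliminaries}\label{sec-pre}

Throughout the paper $n\ge3$ and
\[
p=2n-2\ge4,\qquad m=2n-1\ge5,\qquad c=2n+2\ge 8,\qquad q=p/m\ge4/5 .
\]

\subsection{Geodesic spheres}
Put $\kappa=\coth r$ and $\tau=\tanh r$. The sphere $\partial B_r$ has principal curvatures $\kappa$, with multiplicity $p$, and $\sa=\kappa+\tau$ in the direction $J\nu$. We write $\sA=|\partial B_r|$, $\sV=|B_r|=\tau\sA/(2n)$ and
\begin{gather*}
\sH=m\kappa+\tau\ge6,\qquad k=\sH-4\ge2,\qquad g=\sH-2\tau\ge p\kappa,\\
\lambda=-\partial_r\sH=(1-\tau^2)(m\kappa^2-1)=\frac{\sH^2}{m}+q\tau^2-c,\\
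\Gamma=f'(\sA)=\sH-\frac{\lambda+c}{\sH}=q\Big(\sH-\frac{\tau^2}{\sH}\Big),\qquad
\alpha_0=q\Big(\sH+\frac{\tau^2}{\sH}\Big).
\end{gather*}

\begin{lem}\label{lem-sphere}
\begin{itemize}
\item[(i)] $\Gamma\ge14/3$ and $\sH\,\partial_r\Gamma\le-\alpha_0\lambda$. In particular, $f$ is concave.
\item[(ii)] $\tau\lambda\le\frac32k$ and $(\kappa-\tau)^2\le\lambda/4$.
\item[(iii)] $(p\kappa^2+c)/\sH$ is decreasing in $r$.
\end{itemize}
\end{lem}
\begin{proof}
Part (i) follows from the last expression for $\Gamma$. For (ii), we have $\tau^2\lambda\le m(1-\tau^2)\le\frac32(m-4\tau)\le\frac32\tau k$, because $m(1+2\tau^2)\ge12\tau$. Also $(\kappa-\tau)^2=(1-\tau^2)(\kappa^2-1)$. For (iii), the derivative with respect to $\kappa$ is $(\kappa^2-1)(pm\kappa^2-c)/(m\kappa^2+1)^2>0$.
\end{proof}

\subsection{Evolution equations}
Consider a hypersurface in $\CH^n$ or in $\CH^n\times\R$. In the second case we extend $J$ by zero on the factor $\R$, so that $J$ is parallel and skew-symmetric. We write $D,\Dv$ for the ambient connection and divergence, and $\nabla,\dv$ for those of the hypersurface. Let $hZ=D_Z\nu$, let $\phi Z$ be the tangential part of $JZ$, and set
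\[
\xi=J\nu,\qquad a=\langle h\xi,\xi\rangle,\qquad Y=\phi h\xi .
\]
We also define
\begin{equation}\label{def-P}
\begin{aligned}
G&=aH-|h\xi|^2+\tr(\phi h\phi h)-c|\xi|^2+4|\xi|^4,\\
P_0&=H^2-|h|^2+c|\xi|^2,\qquad P_1=aH-|h\xi|^2+4|\xi|^4-3G .
\end{aligned}
\end{equation}
In $\CH^n$, the variations of $\int H$ and $\int a$ are covered by the formulas of Abardia, Gallego and Solanes \cite{AGS}. We need pointwise versions in the product.

\begin{lem}\label{lem-evol}
We have $\dv Y=G$. Along a flow $\partial_tX=\mathcal F\nu$,
\begin{align}
\partial_tH+\mathcal FH^2&=\mathcal FP_0-\Delta\mathcal F,\label{ev-H}\\
\partial_ta+\mathcal FaH&=\mathcal FP_1+\dv\big(3\mathcal FY-\xi(\mathcal F)\xi\big).\label{ev-a}
\end{align}
\end{lem}
\begin{proof}
Since $J$ is parallel,
\[
\nabla_Z\xi=\phi hZ,\qquad (\nabla_Z\phi)Z'=\langle Z',\xi\rangle hZ-\langle hZ,Z'\rangle\xi .
\]
With the convention $R(Z,Z')=[D_Z,D_{Z'}]-D_{[Z,Z']}$, the Codazzi equation gives
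\[
\dv Y=aH-|h\xi|^2+\tr(\phi h\phi h)-\tfrac12\sum_i\langle R(e_i,\phi e_i)\nu,\xi\rangle .
\]
Over an ambient orthonormal frame, $\frac12\sum_A\langle R(E_A,JE_A)\nu,\xi\rangle=-\mathrm{Ric}(\nu,\nu)=c|\xi|^2$. The normal components contribute $\langle R(\nu,\xi)\nu,\xi\rangle=4|\xi|^4$ to this sum. Hence $\dv Y=G$.

Equation \eqref{ev-H} is standard. From $D_t\nu=-\nabla\mathcal F$ and the evolution of the Weingarten map,
\[
\partial_ta=-\nabla^2\mathcal F(\xi,\xi)-\mathcal F|h\xi|^2+4\mathcal F|\xi|^4+2\langle Y,\nabla\mathcal F\rangle .
\]
As $\dv\xi=0$, we have $\nabla^2\mathcal F(\xi,\xi)=\dv(\xi(\mathcal F)\xi)-\langle Y,\nabla\mathcal F\rangle$. Finally $\langle Y,\nabla\mathcal F\rangle=\dv(\mathcal FY)-\mathcal FG$, and \eqref{ev-a} follows.
\end{proof}

\subsection{Decomposition of the second fundamental form}
Fix $r>0$. With $x=(H-\tau)/m$, define the following polynomials in $H$:
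\begin{align*}
Q_0(H)&=q(H^2-\tau^2)+c,& Q_1(H)&=px^2-2p\tau x+3m+1,\\
G_0(H)&=q\tau(H-\sH),& \rho(H)&=(2m+2)x-2\tau .
\end{align*}
Then $0\le Q_1(0)\le3(m+1)$, $0\le\rho(4)\le9.6$, and
\begin{equation}\label{sphere-Q}
\partial_r(\sH\sA)=Q_0(\sH)\sA,\qquad \partial_r(\sa\sA)=Q_1(\sH)\sA,\qquad Q_1(\sH)=p\kappa^2+c=\sa\sH-(\kappa-\tau)^2 .
\end{equation}
Let $h$ be a symmetric endomorphism of a hyperplane $\nu^\perp\subset T\CH^n$, with trace $H$. Write
\[
h=xI+\tau\,\xi\otimes\xi+\mathring h,\qquad e=\langle\mathring h\xi,\xi\rangle .
\]
Then $\tr\mathring h=0$ and $|\mathring h\xi-e\xi|=|Y|$. The block of $\mathring h$ on the complex subspace $\{\nu,\xi\}^\perp$ is $-\frac epI+h_++h_-$, where $h_+$ is traceless and commutes with $J$, and $h_-$ anticommutes with $J$.

\begin{lem}\label{lem-dec}
We have $a=\sa+(H-\sH)/m+e$ and
\begin{align*}
P_0&=Q_0(H)-2\tau e-\tfrac mpe^2-2|Y|^2-|h_+|^2-|h_-|^2,\\
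G&=G_0(H)+(H-2\tau)e-\tfrac mpe^2-|Y|^2-|h_+|^2+|h_-|^2,\\
P_1&=Q_1(H)-\rho(H)e+\big(\tfrac{3m}p-1\big)e^2+2|Y|^2+3|h_+|^2-3|h_-|^2 .
\end{align*}
\end{lem}
\begin{proof}
Substitute $a=x+\tau+e$ and $H-a=px-e$ in the identities
\begin{gather*}
|h|^2=a^2+2|Y|^2+\tfrac1p(H-a)^2+|h_+|^2+|h_-|^2,\qquad |h\xi|^2=a^2+|Y|^2,\\
\tr(\phi h\phi h)=-\tfrac1p(H-a)^2-|h_+|^2+|h_-|^2.\qedhere
\end{gather*}
\end{proof}

\section{Existence and a priori estimates for the regularized flow}\label{sec-flow}

Let $\sH_*$ be the mean curvature of the geodesic sphere enclosing the volume $|\Omega|$, and put $L=2+2\sH_*^2$. Choose $o\in\Omega$ and $R_0$ with $\overline\Omega\subset B_{R_0}(o)$. Set $R=R_0+L+2$ and $\mathcal D=B_R(o)\setminus\overline\Omega$. For small $\varepsilon>0$, let $\sigma=\sigma_\varepsilon$ be a smooth nondecreasing function which equals $0$ on $(-\infty,\sqrt\varepsilon]$ and $4$ on $[2\sqrt\varepsilon,\infty)$. We solve
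\begin{equation}\label{reg}
\left\{\begin{aligned}
&\Dv\frac{Dw}{W}=W+\sigma(w)\ \text{ in }\mathcal D,\qquad W=\sqrt{|Dw|^2+\varepsilon^2},\\
&w=0\ \text{ on }\Sigma,\qquad w=L\ \text{ on }\partial B_R(o).
\end{aligned}\right.
\end{equation}
Let $x_0$ be the coordinate on $\R$. The hypersurfaces $\{w-\varepsilon x_0=t\}\subset\mathcal D\times\R$ have
\begin{equation}\label{graph}
\nu=\frac{Dw-\varepsilon\partial_0}{W},\qquad \text{normal speed }\frac1W,\qquad H=W+\sigma(w).
\end{equation}
Thus they move by \eqref{flow} where $w\ge2\sqrt\varepsilon$. Their geometric quantities do not depend on $x_0$, and we regard them as defined on $\mathcal D$. From now on $H_\Sigma$ and $\nu_\Sigma$ denote the mean curvature and normal of $\Sigma$. Constants $C$ are independent of $\varepsilon$.

\subsection{$C^0$ and $C^1$ estimates}

\begin{prop}\label{prop-exist}
For small $\varepsilon$, problem \eqref{reg} has a solution $w=w_\varepsilon\in C^\infty(\overline{\mathcal D})$, and $-C\varepsilon\le w\le L$, $W\le C$.
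\end{prop}
\begin{proof}
Replace $\sigma$ by $\theta\sigma$, $0\le\theta\le1$. For $\theta=0$ we use \cite[Lemmas 3.4 and 3.5]{HI} with the subsolution $d_o-R_0$, where $d_o$ is the distance from $o$. For small $\varepsilon$ these lemmas give a smooth solution $w^0$ with $|Dw^0|\le C$ on $\Sigma$. The maximum principle gives $w^0\le L$.

Since $\sigma'\ge0$, the comparison principle holds and the linearized problem is invertible for every $\theta$. Let $\psi\leq0$ solve $\Dv D\psi=1$ in $\mathcal D$ with zero boundary values. For small $\varepsilon$, both $\varepsilon^{3/2}\psi$ and $L+d_o-R$ are subsolutions, the latter because $\Dv Dd_o\ge6$. Every solution therefore satisfies
\[
\max\{\varepsilon^{3/2}\psi,\ L+d_o-R\}\le w\le w^0\le L .
\]
This gives the $C^0$ estimate and bounds $W$ on $\partial\mathcal D$.

At an interior maximum of $W$ we have $\Delta(1/W)\ge0$ and $\partial_tH=\theta\sigma'|Dw|^2/W^2\ge0$. Then \eqref{ev-H} gives $|h|^2\le c$, so that $W\le H\le\sqrt{2nc}$. For fixed $\varepsilon$, the standard theory of quasilinear elliptic equations \cite{GT} yields all higher estimates, and the continuity method reaches $\theta=1$.
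\end{proof}

\subsection{Integral curvature estimates}
We have $D_\nu\nu=\nabla W/W$. Hence, for a function $S$ and a tangential field $Z$,
\[
\Dv(S\nu-WZ)=W\partial_tS+SH-W\dv Z .
\]
Put $X_0=H\nu-\nabla W/W$ and $X_1=a\nu-3Y-\xi(W)\xi/W$. Lemma \ref{lem-evol} with $\mathcal F=1/W$ gives
\begin{equation}\label{div01}
\Dv X_0=P_0,\qquad \Dv X_1=P_1 .
\end{equation}
Where $H=W+4$, it also gives, for functions $\Psi(W)$ and $\chi(W)$,
\begin{align}
\Dv\Big(\Psi\nu-\Psi_W\frac{\nabla W}{W}\Big)&=\Psi H-\Psi_W\big(|h|^2-c|\xi|^2\big)-\Psi_{WW}\frac{|\nabla W|^2}{W},\label{div2}\\
\Dv(W\chi Y)&=W\chi G+W\chi_W\langle\nabla W,Y\rangle .\label{div3}
\end{align}
These fields are independent of $x_0$, so the divergence theorem applies on $\mathcal D$. When their coefficients depend on $w$, we use
\begin{equation}\label{Dw}
Dw=W\nu+\varepsilon\partial_0,\qquad \varepsilon\frac{|\nabla W|}{W}\le\sqrt\varepsilon\,\frac{|\nabla W|}{\sqrt W}.
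\end{equation}

\begin{lem}\label{lem-L2}
For every compact interval $I\subset(0,L)$ and all small $\varepsilon$,
\[
\int_{\{w\in I\}}\Big(|h|^2+\frac{|\nabla W|^2}{W}\Big)\le C(I).
\]
\end{lem}
\begin{proof}
Take $\varphi\in C_c^\infty(0,L)$ with $\varphi=1$ on $I$, and integrate the divergence of $\varphi(w)^2(X_0+\frac12W^2\nu-\nabla W)$. By \eqref{div01}, \eqref{div2}, \eqref{Dw} and $W\le C$,
\[
\int_{\mathcal D}\varphi^2\Big(|h|^2+\frac{|\nabla W|^2}{W}\Big)\le C+C\int_{\mathcal D}|\varphi|\frac{|\nabla W|}{\sqrt W}.
\]
The last term is absorbed by Cauchy's inequality.
\end{proof}

\subsection{Area and volume in the limit}
Along a sequence $\varepsilon\to0$, the functions $w_\varepsilon$ converge uniformly to a Lipschitz function $u\ge0$. We may assume that the push-forwards under $w_\varepsilon$ of $W\,dvol$ and $H\,dvol$ converge weakly to measures $\mathfrak a$ and $\mathfrak h$ supported in $[0,L]$, and that $\int_\Sigma\langle\nu,\nu_\Sigma\rangle\to A_0$. For $0\le t<L$ put
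\[
E_t=\overline\Omega\cup\{u\le t\},\qquad V(t)=|E_t|,\qquad A(t)=A_0+\mathfrak h([0,t]).
\]

\begin{prop}\label{prop-limit}
We have $\mathfrak a=A(t)\,dt$ on $[0,L)$ and $A_0\ge A^*(\Omega)$. The equation
\[
\sA(r)-4\sV(r)=A(t)-4V(t)
\]
defines a Lipschitz function $r=r(t)$ on $(0,L)$. With $v=\sV(r)-V$, it satisfies
\begin{equation}\label{radius}
v\ge0,\qquad \sH\le\sH_*,\qquad A=\sA-4v,\qquad \ell:=kr'=\frac A{\sA}\in\Big[1-\frac23\tau,\,1\Big].
\end{equation}
Moreover, the perimeter of $E_t$ is at most $A(t)$ for almost every $t$.
\end{prop}
\begin{proof}
Note that $W-\varepsilon\le|Dw|^2/W\le W$. Testing \eqref{reg} with $\varphi(w)$, where $\varphi$ is Lipschitz and vanishes near $L$, gives
\begin{equation}\label{test}
\int_{\mathcal D}\Big(\varphi(w)H+\varphi'(w)\frac{|Dw|^2}W\Big)=-\varphi(0)\int_\Sigma\langle\nu,\nu_\Sigma\rangle .
\end{equation}
In the limit, $\mathfrak a'=\mathfrak h+A_0\delta_0$ as distributions on $(-\infty,L)$. Hence $\mathfrak a=A\,dt$ on $[0,L)$, and $\mathfrak a$ has no atom at $0$.

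Next take $\varphi(t)=\min\{1,(1-t/\sqrt\varepsilon)_+\}$ in \eqref{test}. The regular level sets $\{w=t\}$, $0<t<\sqrt\varepsilon$, enclose $\Omega$. By the coarea formula,
\[
\int_\Sigma\langle\nu,\nu_\Sigma\rangle\ge A^*(\Omega)-C\sqrt\varepsilon-\int_{\{w\le\sqrt\varepsilon\}}W .
\]
The last integral tends to zero, so $A_0\ge A^*(\Omega)$.

The perimeter bound follows from the coarea formula and the lower semicontinuity of $\int\varphi(w)|Dw|$ for $\varphi\ge0$. Let $\hat r$ be the radius with $\sV(\hat r)=V(t)$. Theorem B gives $A(t)\ge\sA(\hat r)$ for almost every $t$, and hence for all $t$ by right continuity. Since $\partial_r(\sA-4\sV)=k\sA>0$, the radius $r(t)$ is well defined and $r\ge\hat r$. Thus $v\ge0$ and $\sH\le\sH_*$.

On $(0,L)$ we have $\mathfrak h=\mathfrak a+4\,dV$, that is, $(A-4V)'=A$. This gives $k\sA r'=A$. Finally $1-\ell=4v/\sA\le4\sV/\sA\le\frac23\tau$.
\end{proof}

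\section{Construction of the monotone quantity}\label{sec-weights}

In this section all spherical quantities are evaluated at $r(t)$. A prime denotes $d/dt$ and a dot denotes $k\,d/dt$, so that $\dot r=\ell$.

\subsection{Choice of the coefficients}
Fix $t_0\in(0,1)$. Define $s(t)$ by $s(t_0)=0$ and $\dot s=m\kappa$; then $1\le s'\le3$. Given functions $j$ and $\beta$, set
\[
\vartheta=\frac{2\tau j}{g}\mu,\qquad b=c\mu+\beta,\qquad F(H)=\mu Q_0(H)+\zeta Q_1(H)-b-\gamma H,
\]
where $\gamma$ is determined by $F(\sH)=0$. Let $\mu,\zeta$ solve the linear system
\begin{equation}\label{ode}
\dot\zeta=2\tau\mu-g\vartheta+\rho(\sH)\zeta,\qquad
\dot\mu+\frac{\dot\zeta}m+q\tau\vartheta=-F_H(\sH),
\end{equation}
with $\mu(t_0)=1$ and $\zeta(t_0)=0$. We choose $j$ and $\beta$ in two stages.
\begin{itemize}
\item[(I)] Take $j=2\sqrt{5s/3}$ and $\beta=0$, until the first time $t_1>t_0$ at which $\zeta=0$.
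\item[(II)] After $t_1$, take $j=1$, so that $\zeta\equiv0$, and $\dot\beta=6\mu$, until the first zero $T$ of $\mu$.
\end{itemize}
Finally put
\[
\eta=7p^{-2}\tau^4\min\{s,s(t_1)\}\,\mu .
\]
A hat on $\zeta,\vartheta,\eta,\beta$ denotes division by $\mu$.

\begin{lem}\label{lem-weights}
Both stages terminate, and $t_0+\frac1{20}\le t_1<T<L$. On $[t_0,T)$:
\begin{itemize}
\item[(i)] $0\le j\le2$, $0\le\hat\zeta\le\frac{8\tau^2}{45m}<0.036$, and $\hat\zeta\le\tau j/5$;
\item[(ii)] $\hat\vartheta\le1$, $\hat\eta\le\frac{21}{80}\tau^4$, and $\vartheta^2\le4\eta(\mu-\zeta)$;
\item[(iii)] $F(4)\le-\frac{16}5k\mu$;
\item[(iv)] $\dot\mu=-\alpha\mu-\beta/\sH$, where $4\le\sH-2\kappa+\tau\le\alpha\le\alpha_0+\frac35\tau\le\sH$.
\end{itemize}
In particular, $\mu\ge\frac12$ on $[t_0,t_0+\frac1{20}]$.
\end{lem}
\begin{proof}
The quadratic $F$ has leading coefficient $F_2=q\mu+p\zeta/m^2$, and
\[
F(0)=-q\tau^2\mu+Q_1(0)\zeta-\beta,\qquad F_H(\sH)=F_2\sH-F(0)/\sH .
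\]
Since $g-p\tau=m(\kappa-\tau)$, system \eqref{ode} gives $\dot\mu=-\alpha\mu-\beta/\sH$ with
\begin{equation}\label{alpha}
\alpha=\alpha_0+\frac{2\tau}m-\hat\vartheta(\kappa-\tau)+\hat\zeta\Big(\frac{p\sH}{m^2}+\frac{\rho(\sH)}m-\frac{Q_1(0)}{\sH}\Big).
\end{equation}
The last bracket is at most $3.4\kappa$.

In stage (I), write $\hat\zeta=2\tau^2y/m$. Then $y>0$ for small $s>0$. As long as $0\le y\le\frac18$, formula \eqref{alpha} gives
\[
\alpha\le\alpha_0+\tfrac35\tau\le p\kappa+2\tau\le\sH .
\]
Hence $\mu$ stays positive and $\rho(\sH)+\alpha\le(3m+1)\kappa$. We have $\dot{\hat\zeta}=2\tau(1-j)+(\rho(\sH)+\alpha)\hat\zeta$ and $\dot\tau\ge0$, so
\[
\frac{dy}{ds}\le1-2\varsigma+\frac{16}5y,\qquad \varsigma=\sqrt{5s/3}.
\]
The function $\bar y=s(1-\varsigma)$ is a supersolution on $[0,\frac35]$. Indeed, $d\bar y/ds=1-\frac32\varsigma$ and $\frac{16}5\bar y=\frac{48}{25}\varsigma^2(1-\varsigma)\le\frac12\varsigma$. Thus $y\le\bar y\le\frac4{45}<\frac18$, and $y$ returns to zero no later than $s=\frac35$. It cannot do so while $j<1$. Therefore
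\[
\tfrac3{20}\le s(t_1)\le\tfrac35,\qquad \tfrac1{20}\le t_1-t_0\le\tfrac35 .
\]
Since also $y\le s\le\frac3{10}j$, part (i) follows.

In both stages $\hat\vartheta\le2\tau^2j/p\le1$ and $j^2\le\frac{20}3\min\{s,s(t_1)\}$. So $\hat\vartheta^2\le\frac{80}{21}\hat\eta\le4\hat\eta(1-\hat\zeta)$, and (ii) follows.

By (i), $Q_1(0)\hat\zeta\le0.64\tau^2\le q\tau^2$. Hence $F(0)\le0=F(\sH)$, and $F(4)\le-4kF_2$ gives (iii). The same estimate in \eqref{alpha} gives
\[
\alpha\ge q\sH+\frac{2\tau}m-(\kappa-\tau)\ge\sH-2\kappa+\tau\ge3\kappa+2\tau\ge4 .
\]
This proves (iv). The last assertion holds because $\mu'\ge-3\mu$ in stage (I).

In stage (II), $\hat\beta'\ge(6+\hat\beta^2/\sH)/k\ge(1+\hat\beta^2)/\sH_*^2$. So $\hat\beta$ blows up within time $\frac\pi2\sH_*^2$. As $(\mu,\beta)$ solves a linear system, $\mu$ vanishes at some $T<L$.
\end{proof}

\begin{rem}\label{rem-two}
To bring $\zeta$ back to zero we need $j>1$. The term $|h_-|^2$ below limits the size of $\hat\vartheta=2\tau j/g$. For $n=2$ one has $2\tau/g\to1$ as $r\to\infty$, and no room is left.
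\end{rem}

\subsection{The pointwise inequality}
For $W>0$ and $t_0<t<T$ put
\[
z=\frac Wk,\qquad \omega=\min\Big\{z,\frac1z\Big\},\qquad \Psi(t,W)=\eta\frac{(W-k)_+^2}{W},\qquad \Lambda=b+4\gamma .
\]

\begin{prop}\label{prop-point}
Let $h$ be as in Lemma \ref{lem-dec}, with $H=W+4$, and let $0\le\tilde\vartheta\le\vartheta$. Set
\[
\mathcal E=\mu P_0+\zeta P_1+\tilde\vartheta\omega G+2(\mu-\zeta)|Y|^2+W(\mu'H+\zeta'a+\Psi_t)+\Psi H-\Psi_W(|h|^2-c).
\]
Then, for almost every $t\in(t_0,T)$,
\begin{equation}\label{in-point}
\mathcal E\le\Lambda+W(\gamma+\mu'\sH+\zeta'\sa)+C(\vartheta-\tilde\vartheta)W(1+|h|),
\end{equation}
where $C$ depends only on $n$, $\sH_*$ and an upper bound for $W$.
\end{prop}
\begin{proof}
Note that $H-\sH=k(z-1)$. Let $\mathcal E_0=\mathcal E-\Lambda-W(\gamma+\mu'\sH+\zeta'\sa)$, and let $\mathcal R$ be the sum of the three terms containing $\Psi$. Insert Lemma \ref{lem-dec}. The coefficients of $|Y|^2$, $|h_+|^2$ and $|h_-|^2$ are
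\[
-\tilde\vartheta\omega,\qquad -\mu+3\zeta-\tilde\vartheta\omega,\qquad -\mu-3\zeta+\tilde\vartheta\omega ,
\]
and these are nonpositive by Lemma \ref{lem-weights}. The coefficient of $e^2$ is at most $-(\mu-2\zeta)-\tilde\vartheta\omega$. Therefore
\begin{align*}
\mathcal E_0\le{}&F(H)+z(H-\sH)\Big(\dot\mu+\frac{\dot\zeta}m\Big)+e\big(z\dot\zeta-2\tau\mu-\rho(H)\zeta\big)-(\mu-2\zeta)e^2\\
&+\tilde\vartheta\omega\big(G_0+(H-2\tau)e-e^2\big)+\mathcal R .
\end{align*}

We claim that $\omega(G_0+(H-2\tau)e-e^2)\le\Xi$, where
\[
\Xi=\begin{cases}zG_0+ge,&z\ge1,\\ zG_0+z(H-2\tau)e=zG_0+ge+(z-1)(g+kz)e,&z\le1.\end{cases}
\]
This is clear for $z\le1$. For $z\ge1$ the difference equals
\[
-\Big(z-\frac1z\Big)G_0-\frac{(z-1)(4-2\tau)e+e^2}{z}\le(z-1)^2\big((2-\tau)^2-q\tau k\big)\le0,
\]
because $\tau k\ge(2-\tau)^2+1\ge\frac54(2-\tau)^2$. Since $|\Xi|\le CW(1+|h|)$, replacing $\tilde\vartheta\Xi$ by $\vartheta\Xi$ costs at most the last term of \eqref{in-point}.

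By \eqref{ode},
\begin{gather*}
F(H)+z(H-\sH)\Big(\dot\mu+\frac{\dot\zeta}m\Big)+\vartheta zG_0=F(H)-z(H-\sH)F_H(\sH)=F(4)(z-1)^2,\\
z\dot\zeta-2\tau\mu-\rho(H)\zeta+g\vartheta=\mu(z-1)D_0,\qquad D_0=2\tau(1-j)+\rho(4)\hat\zeta .
\end{gather*}
In the first line we used that the middle expression is quadratic in $z$ with a double zero at $z=1$. In view of Lemma \ref{lem-weights}(iii), it remains to show that
\begin{equation}\label{reduced}
-3.2\,k(z-1)^2+D_1(z-1)e-(1-2\hat\zeta)e^2+\mathcal R/\mu\le0,
\end{equation}
where $D_1=D_0$ for $z>1$ and $D_1=D_0+\hat\vartheta(g+kz)$ for $z\le1$.

\smallskip
\emph{The case $z\le1$.} Here $\mathcal R=0$. Since $g\ge k+2$,
\[
0\le D_1=2\tau+\rho(4)\hat\zeta+\hat\vartheta kz\le2.4+\frac{4k}{k+2}.
\]
The right side divided by $\sqrt k$ decreases for $k\ge2$. So $D_1^2\le9.68\,k<4\cdot3.2\cdot0.92\,k$, and \eqref{reduced} holds.

\smallskip
\emph{The case $z>1$.} By Lemma \ref{lem-weights}(i), $|D_0|\le2$. Put $\varpi=(z+1)/z^2\le2$. As $\dot k=-\ell\lambda$ and $H\le z\sH$,
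\[
W\Psi_t\le k\dot\eta(z-1)^2+2\eta\lambda(z-1),\qquad \Psi H\le\eta k\sH(z-1)^2,\qquad \Psi_W=\eta\varpi(z-1).
\]
Lemma \ref{lem-dec} gives $|h|^2-c\ge\lambda+\frac{2k\sH}m(z-1)-2|e|$. Using $2-\varpi\le2\varpi(z-1)$ and $2(z-1)|e|\le4(z-1)^2+e^2/4$, we obtain
\[
\mathcal R\le k(z-1)^2(\dot\eta+\eta\sH)+\eta\varpi\Big[\Big(2\lambda-\frac{2k\sH}m+4\Big)(z-1)^2+\frac{e^2}4\Big].
\]
Here
\[
2\lambda-\frac{2k\sH}m+4=8\kappa+\frac{8\tau+2p\tau^2}m-2c+4\le8(\kappa-1)\le4k(\kappa-1).
\]
Hence $\mathcal R/\mu\le k(z-1)^2K+\frac12\hat\eta e^2$, where $K=\dot\eta/\mu+\hat\eta(\sH+8\kappa-8)$. The definition of $\eta$ and Lemma \ref{lem-weights}(iv) give
\[
\dot\eta/\mu\le7mp^{-2}\tau^3+4\hat\eta(\kappa-\tau)-\hat\eta(\sH-2\kappa+\tau).
\]
Consequently
\[
K\le\tfrac{35}{16}\tau^3+\tfrac{21}{80}\tau^3(14-8\tau-5\tau^2)\le\tau^3\big(2.45+4.73(1-\tau)\big)\le2.45,
\]
where we used $14-8\tau-5\tau^2\le1+18(1-\tau)$ and $\tau^3(4-3\tau)\le1$. Moreover $1-2\hat\zeta-\frac12\hat\eta\ge0.79$. The left side of \eqref{reduced} is therefore at most
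\[
-1.5(z-1)^2+2(z-1)|e|-0.79e^2\le0 .\qedhere
\]
\end{proof}

\subsection{The coefficient of the isoperimetric deficit}
The next lemma will allow us to discard the terms containing $v$.

\begin{lem}\label{lem-Lambda}
We have $\Lambda\ge(c+18)\mu$ on $[t_0,T]$, $\Lambda(t_0)=c+4\Gamma$, and almost everywhere
\[
\Lambda'-4(\mu'\sH+\zeta'\sa)\le-\mu/\sH .
\]
\end{lem}
\begin{proof}
From $F(\sH)=0$ we get
\[
\Lambda=(c+4\Gamma)\mu+4\zeta\frac{Q_1(\sH)}{\sH}+\frac k\sH\beta ,
\]
which gives the first two assertions. Put $\mathcal K=\sH\big(\dot\Lambda-4\dot\mu\sH-4\dot\zeta\sa\big)$. By \eqref{sphere-Q} and Lemma \ref{lem-sphere}(i),(iii),
\begin{align*}
\mathcal K&\le\dot\mu(ck-4\lambda)-4\ell\lambda\Big(\alpha_0\mu+\frac\beta\sH\Big)-4\dot\zeta(\kappa-\tau)^2+k\dot\beta\\
&=-\Big(\alpha\mu+\frac\beta\sH\Big)\big(ck-4\lambda(1-\ell)\big)+4\ell\lambda\mu(\alpha-\alpha_0)-4\dot\zeta(\kappa-\tau)^2+k\dot\beta .
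\end{align*}
By \eqref{radius} and Lemma \ref{lem-sphere}(ii), $4\lambda(1-\ell)\le4k$. So the first term is at most $-16k\mu$. Since $\alpha-\alpha_0\le\tau$ and $-\dot\zeta\le2\tau\mu$, the next two terms add up to at most $6\tau\lambda\mu\le9k\mu$. Finally $\dot\beta\le6\mu$. Thus $\mathcal K\le-k\mu$.
\end{proof}

\section{Application to the Minkowski inequality}\label{sec-proof}

We now integrate Proposition \ref{prop-point} along the regularized flow. Choose $t_0\in(0,1)$ to be a continuity point of $V$, and hence of $A$.

\begin{prop}\label{prop-int}
With a constant $C$ independent of $t_0$,
\begin{equation}\label{in-int}
\begin{aligned}
-\int_\Sigma H_\Sigma^+\le{}&4\big(A(t_0)-A_0\big)+c\big(V(t_0)-|\Omega|\big)+Ct_0\\
&+\int_{(t_0,T]}\Lambda\,dV+\int_{t_0}^T(\gamma+\mu'\sH+\zeta'\sa)A\,dt .
\end{aligned}
\end{equation}
\end{prop}
\begin{proof}
Extend $\mu$ by $1$ for $t\le t_0$ and by $0$ for $t\ge T$. Extend $\zeta,\eta,\vartheta$ by zero. Then $\mu,\zeta,\eta$ are Lipschitz. Cutting off $\vartheta$ near $t_0$ and $t_1$, we obtain a Lipschitz function $0\le\tilde\vartheta\le\vartheta$ which equals $\vartheta$ outside a closed set $I_\delta\subset[t_0,T]$ of length $\delta$. Consider the Lipschitz vector field
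\[
\mathcal X=\mu X_0+\zeta X_1+\Psi\nu-\Psi_W\frac{\nabla W}W+\tilde\vartheta\omega Y,
\]
in which all functions of $t$ are evaluated at $t=w$. By \eqref{reg}, $D^2w\ne0$ at every critical point, so $Dw\neq0$ almost everywhere. Preimages of null sets under $w$ are therefore null, and the chain rule applies.

The field $\mathcal X$ vanishes near $\partial B_R(o)$. Near $\Sigma$ it equals $X_0=\nu\Dv\nu-D_\nu\nu$. Since $Dw$ is normal to $\Sigma$, we have $\langle X_0,\nu_\Sigma\rangle=\langle\nu,\nu_\Sigma\rangle^2H_\Sigma$ on $\Sigma$. Hence
\begin{equation}\label{bdry}
-\int_\Sigma H_\Sigma^+\le\int_{\mathcal D}\Dv\mathcal X .
\end{equation}

On $\{w\le t_0\}$ we have $\Dv\mathcal X=P_0\le H^2+c\le4H+c+CW$. By Proposition \ref{prop-limit}, this region contributes in the limit at most the first line of the right side of \eqref{in-int}.

On $\mathcal U=\{t_0<w<T\}$ we use \eqref{div01}--\eqref{Dw} with $\chi=\tilde\vartheta\omega/W$. The terms coming from $\varepsilon\partial_0$ in \eqref{Dw} are bounded by $C\varepsilon(1+|h|+|\nabla W|/W)$. They tend to zero in $L^1(\mathcal U)$ by Lemma \ref{lem-L2}. The other terms containing $\nabla W$ occur only where $W>k$, and by Lemma \ref{lem-weights}(ii) they satisfy
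\[
-2\eta\frac{k^2}{W^4}|\nabla W|^2-2\tilde\vartheta\frac k{W^2}\langle\nabla W,Y\rangle\le\frac{\tilde\vartheta^2}{2\eta}|Y|^2\le2(\mu-\zeta)|Y|^2 .
\]
We claim that, up to errors which tend to zero in $L^1(\mathcal U)$,
\begin{equation}\label{claim}
\Dv\mathcal X\le\Lambda+W(\gamma+\mu'\sH+\zeta'\sa)+C(\vartheta-\tilde\vartheta)W(1+|h|).
\end{equation}

\emph{The region $W\ge\sqrt\varepsilon$.} Here $|\xi|^2=|\partial_0^\top|^2\ge1-\varepsilon$. Differentiating $\langle\nu,\partial_0\rangle=-\varepsilon/W$ gives
\[
|h\partial_0^\top|^2=\frac{\varepsilon^2|\nabla W|^2}{W^4}\le\sqrt\varepsilon\,\frac{|\nabla W|^2}W .
\]
The tangent space is the orthogonal sum of $\R\partial_0^\top$ and the hyperplane $(Dw)^\perp\subset T\CH^n$. Let $\bar h$ be the block of $h$ on this hyperplane, corrected by a multiple of the identity so that $\tr\bar h=H$. Then $\Dv\mathcal X$ is bounded above by the quantity $\mathcal E$ computed from $\bar h$, with a further error of at most
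\[
C(1+|h|)\big(|h\partial_0^\top|+\sqrt\varepsilon(1+|h|)\big).
\]
This error tends to zero in $L^1$ by Lemma \ref{lem-L2}. Proposition \ref{prop-point} now gives \eqref{claim}.

\emph{The region $W<\sqrt\varepsilon$.} Here $\Psi=0$, and $\omega$ and $H-4$ are $O(\sqrt\varepsilon)$. Up to an error $C\sqrt\varepsilon(1+|h|^2)$, it suffices to show that $\mu P_0+\zeta P_1\le\Lambda$ when $H=4$. By \eqref{def-P},
\[
P_1=-8a+2|h\xi|^2-3\tr(\phi h\phi h)+3c|\xi|^2-8|\xi|^4\le8|h|+5|h|^2+3m+1 .
\]
Lemma \ref{lem-weights}(i) gives
\[
P_0+\hat\zeta P_1\le16+c-0.8|h|^2+0.3|h|+0.6\le c+17,
\]
and Lemma \ref{lem-Lambda} completes the proof of \eqref{claim}.

Integrate \eqref{claim} over $\mathcal U$ and let $\varepsilon\to0$. On $[t_0,T]$ the function $\Lambda$ is continuous and nonnegative, while $\mu'$ and $\zeta'$ are piecewise continuous. So the upper limit of the first two terms is at most the second line of \eqref{in-int}. By Lemma \ref{lem-L2}, the last term contributes at most $C\mathfrak a(I_\delta)^{1/2}$, with $C$ independent of $\delta$. Letting $\delta\to0$ and using \eqref{bdry}, we obtain \eqref{in-int}.
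\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
By \eqref{radius}, $dV=\sA r'\,dt-dv$ and $A=k\sA r'=\sA-4v$. Also $\Lambda+k\gamma=\mu Q_0(\sH)+\zeta Q_1(\sH)$. By \eqref{sphere-Q}, the second line of \eqref{in-int} therefore equals
\[
\int_{t_0}^T\big((\mu\sH+\zeta\sa)\sA\big)'dt-\int_{(t_0,T]}\Lambda\,dv-4\int_{t_0}^T(\mu'\sH+\zeta'\sa)v\,dt .
\]
We integrate the middle term by parts and use $v\ge0$ and Lemma \ref{lem-Lambda}. The expression is then at most
\[
\big[-\sH\sA+(c+4\Gamma)v\big]_{t=t_0}-\int_{t_0}^T\frac{\mu v}{\sH}\,dt .
\]
At $t=t_0$, the concavity of $f$ gives
\[
\sH\sA-cV-(c+4\Gamma)v=f(\sA)-f'(\sA)(\sA-A)\ge f(A).
\]
Write $A^*=A^*(\Omega)$, and recall that $A(t_0)\ge A_0\ge A^*$ and $f'\ge\frac{14}3$. From \eqref{in-int} and Lemma \ref{lem-weights} we conclude that
\begin{equation}\label{final}
\int_\Sigma H_\Sigma^+-c|\Omega|\ge f(A^*)+\frac23\big(A(t_0)-A^*\big)+\frac1{2\sH_*}\int_{t_0}^{t_0+1/20}v\,dt-Ct_0 .
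\end{equation}
Letting $t_0\to0$ proves \eqref{in-main}.

Geodesic balls give equality. Conversely, suppose that equality holds in \eqref{in-main}. Then \eqref{final} shows that $A(t)\to A^*$ as $t\to0$, and that $v=0$ almost everywhere in $(0,\frac1{20})$. For almost every such $t$, the set $E_t$ has volume $\sV(r(t))$ and perimeter at most $A(t)=\sA(r(t))$. By Theorem B it is a geodesic ball up to a null set. Letting $t\to0$, we find a geodesic ball $B\supset\Omega$ with $|\partial B|=A^*$.

If some point of $\partial B$ were not in $\overline\Omega$, pushing $\partial B$ slightly inward near that point would produce an enclosing hypersurface of area less than $A^*$. So $\partial B\subset\Sigma$, and
\[
\int_\Sigma H_\Sigma^+-c|\Omega|\ge f(A^*)+c\,|B\setminus\Omega| .
\]
Equality forces $\Omega=B$. This proves Theorem \ref{main}.

For an outward minimizing domain, $H_\Sigma\ge0$ and $A^*=|\Sigma|$, so Corollary \ref{cor} follows.
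\end{proof}

\end{document}
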